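\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{corlet}[thmlet]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\veca}{{\vec a}}
\newcommand{\vecb}{{\vec b}}
\newcommand{\hooks}{\overset{s}{\hookrightarrow}}

\begin{document}

\title{Ellipsoidal superpotentials and symplectic immersions}
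\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a symplectic immersion which is injective on each fiber of the moment map of a compact Lie group can be turned into an embedding by stabilizing. Consequently the embedding obstructions carried by ellipsoidal superpotentials also obstruct such immersions. For instance, an immersion of a ball into a thinner cylinder identifies two points of a single Hopf circle. For the five monotone toric surfaces we show that the stabilized ellipsoid embedding function is the exact threshold of a four-dimensional immersion problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Symplectic immersions are far more flexible than symplectic embeddings. A disk of any area immerses into a disk of any other area, and by taking products every ellipsoid immerses into every symplectic manifold of the same dimension. An embedding obstruction is therefore a statement that certain immersions have double points. One can ask where these double points lie.

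Among the strongest obstructions known in high dimensions are those of McDuff and Siegel \cite{MS1}. They come from the \emph{ellipsoidal superpotential}, a count of rational curves with one negative end on an ellipsoid, or equivalently of closed rational curves with one cusp. These obstructions survive when source and target are multiplied by $\C^N$. This distinguishes them from the volume constraint. They are sharp for the stabilized four-ball \cite{MS2}, and they are conjectured to be sharp for every stabilized closed four-manifold \cite[\S1.2]{MS3}.

We show that an obstruction which survives stabilization forces double points of a very special kind. The paper has three aims:
\begin{itemize}
\item to convert immersions into stabilized embeddings, using an arbitrary compact group of symmetries of the source;
\item to deduce that ellipsoidal superpotentials obstruct immersions;
\item to show that the resulting bounds are attained in dimension four.
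\end{itemize}

These results fall short of the central open problem in this area, which is to decide when $E(a_1,a_2)\times\C^N$ embeds into $E(b_1,b_2)\times\C^N$. We do not solve that problem, even for the target $E(1,3)$, and we do not prove the conjecture of \cite{MS3}.

Throughout, $E(\veca)=\{\sum_i\pi|z_i|^2/a_i\le1\}$ and $B^{2n}(r)=E(r,\dots,r)$. We write $Z^{2n}(r)=\{\pi|z_1|^2<r\}\subset\C^n$ for the open cylinder. Symplectic immersions and embeddings are always between manifolds of equal dimension. A map on a compact set is understood to be defined on a neighborhood of it.

\subsection{From immersions to stabilized embeddings}

Let a compact Lie group $G$ act on a symplectic manifold $Z$ with equivariant moment map $\mu\colon Z\to\g^*$. Let $K\subset Z$ be compact and invariant.

\begin{definition}
A symplectic immersion $f\colon K\to M$ is \textbf{fiberwise embedded} if it is injective on $K\cap\mu^{-1}(\nu)$ for every $\nu\in\g^*$.
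\end{definition}

The condition becomes weaker as the group grows.

\begin{example}\label{ex:fibers}
Let $G=U(n_1)\times\dots\times U(n_k)$ act on $\C^{n_1}\times\dots\times\C^{n_k}$. Up to a constant factor, the moment map records the matrices $z_1z_1^*,\dots,z_kz_k^*$. Its fibers are therefore the orbits
\[
\{(e^{i\theta_1}z_1,\dots,e^{i\theta_k}z_k)\}
\]
of the center of $G$. For $G=T^n$ the generic fibers are Lagrangian tori. For $G=U(n)$ the fibers are the Hopf circles and the origin.
\end{example}

Our main result is the following.

\begin{thmlet}\label{thm:A}
Let $f\colon K\to M$ be a fiberwise embedded symplectic immersion into an arbitrary symplectic manifold.
\begin{enumerate}
\item[(a)] For every $R>0$ there are an integer $N$ and a symplectic embedding
\[
K\times B^{2N}(R)\hooks M\times\C^N.
\]
\item[(b)] If $G$ is a torus of dimension $N$, there is a symplectic embedding $K\times\C^N\hooks M\times\C^N$.
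\end{enumerate}
\end{thmlet}

Part (b) abstracts a known mechanism. Guth \cite{Guth}, following an idea of Polterovich, separates the sheets of a covering map by lifting them to different heights in an extra factor. The same device underlies the constructions in \cite{HK,Hind,CGHS}. It needs commuting flows, so it cannot distinguish points of a Lagrangian torus fiber.

Part (a) is the new step. We replace the commuting flows by a map from a very large Euclidean ball to $G$ which is a submersion with uniform bounds. Such maps exist once the dimension of the ball is allowed to grow with its radius. In our construction $N=O(R^2)$ for fixed $f$. This loss does not matter for obstructions, since the curves of \cite{MS1} require the extra factors to exceed a size which does not depend on $N$.

\subsection{Obstructions to immersions}

For $\veca\in\R^n_{>0}$, let $\MM^\veca_k$ be the $k$th smallest of the numbers $ja_i$, where $j\ge1$ and $1\le i\le n$. We write $\T^\veca_{M,A}$ for the ellipsoidal superpotential of $M$ in the class $A\in H_2(M)$. In \cite{MS1} it is defined under numerical conditions on $(A,\veca)$, which we recall in \S\ref{subsec:recall}. We call pairs satisfying them \emph{admissible}.

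\begin{thmlet}\label{thm:B}
Let $M^{2n}$ be a closed monotone symplectic manifold, and let $(A,\veca)$ be admissible with $\T^\veca_{M,A}\neq0$. Let $m\ge0$, and let $K\subset\C^{n+m}$ be a compact set invariant under a closed subgroup $G\subset U(n+m)$. Assume that $K$ contains $E(c\veca,c\vecb)$, where $b_1,\dots,b_m>\MM^\veca_{c_1(A)-1}$. If
\[
c>\frac{[\omega_M]\cdot A}{\MM^\veca_{c_1(A)-1}},
\]
then every symplectic immersion $K\to M\times\C^m$ identifies two distinct points in the same fiber of the moment map of $G$.
\end{thmlet}

\begin{example}\label{ex:HK}
Let $K=E(1,S,\dots,S)\subset\C\times\C^{m+1}$ with $S>3d-1$. Give $\CP^2$ a Fubini--Study form for which a line has area less than $3-\tfrac1d$. Hind and Kerman \cite{HK} found the obstruction to embedding such ellipsoids into $\CP^2\times\C^m$. By Theorem~\ref{thm:B}, every symplectic \emph{immersion} $f\colon K\to\CP^2\times\C^m$ has a double point of the form
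\[
f(z,w)=f(e^{i\theta}z,e^{i\varphi}w).
\]
Thus $f$ fails to be injective on a torus of dimension at most two, however large $m$ is. The details are in \S\ref{subsec:proofB}.
\end{example}

Combining Theorem~\ref{thm:A} with Gromov's nonsqueezing theorem \cite{Gro} gives a statement of Borsuk--Ulam type.

\begin{corlet}\label{cor:C}
Let $r>1$, and let $f\colon B^{2n}(r)\to Z^{2n}(1)$ be a symplectic immersion. Then $f(z)=f(e^{i\theta}z)$ for some $z\ne0$ and some $e^{i\theta}\neq1$.
\end{corlet}

\begin{rmk}
Corollary~\ref{cor:C} can also be obtained from a construction of Ziltener \cite{Zil}, who views a fibered coisotropic submanifold as a Lagrangian in the product with its reduced space. Let $n\ge2$, and suppose that $f$ is injective on each Hopf circle in $\partial B^{2n}(r)$. Then $f$ and the Hopf map together embed this sphere as a Lagrangian in $\C^n\times\overline{\CP}{}^{n-1}$, and all disks with boundary on it have area in $r\Z$. Chekanov's bound on displacement energy \cite{Che} then gives $r\le1$. This argument is specific to obstructions detected by displacement energy. Theorem~\ref{thm:A} applies to any obstruction which is uniform under stabilization.
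\end{rmk}

\subsection{Sharpness in dimension four}

Let $M$ be one of the five monotone toric surfaces, namely $\CP^1\times\CP^1$ or the blowup of $\CP^2$ at $0,1,2$ or $3$ points. We normalize so that $[\omega_M]=c_1(M)$. For $a\ge1$ put
\begin{align*}
c_{M\times\C^N}(a)&=\inf\{t\mid E(\tfrac1t,\tfrac at)\times\C^N\hooks M\times\C^N\},\\
c^{\mathrm{imm}}_M(a)&=\inf\{t\mid E(\tfrac1t,\tfrac at)\text{ has a fiberwise embedded immersion into }M\},
\end{align*}
where the second line refers to the standard action of $T^2$. We write $c_M$ for the case $N=0$ of the first line.

Let $a_M>1$ be the solution of $a+a^{-1}+2=c_1(M)^2$. On $[1,a_M]$ the graph of $c_M$ is an infinite staircase, which for $\CP^2$ is the Fibonacci staircase of McDuff and Schlenk; see \cite[\S1]{MS2}.

\begin{thmlet}\label{thm:D}
For each monotone toric surface $M$ we have
\[
c_M^{\mathrm{imm}}(a)=
\begin{cases}
c_M(a)&\text{if }1\le a\le a_M,\\[2pt]
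\dfrac{a}{a+1}&\text{if }a\ge a_M.
\end{cases}
\]
In particular, $c^{\mathrm{imm}}_M=c_{M\times\C^N}$ for every $N\ge1$.
\end{thmlet}

Along the staircase, then, nothing is gained by allowing double points between different torus fibers. Beyond it such immersions exceed the volume bound, and they do so by exactly the amount seen after stabilization. The lower bound in Theorem~\ref{thm:D} combines Theorem~\ref{thm:A}(b) with \cite[Thm.~E(a)]{MS2}. For the upper bound we wind the ellipsoid around the boundary of the moment polygon.

\begin{rmk}
The winding construction crosses every toric divisor, so it does not take place in a toric domain in $\C^2$. For this reason Theorem~\ref{thm:D} gives no new embedding with ellipsoidal target. Families of Lagrangian tori in toric domains are studied by Hind and Zhang \cite{HZ}.
\end{rmk}

\section{Stabilizing an immersion}\label{sec:stab}

This section proves Theorem~\ref{thm:A}. In \S\ref{subsec:shear} we associate a symplectomorphism of $Z\times\C^N$ to each map $\R^N\to G$. In \S\ref{subsec:sub} we construct the maps that we need, and in \S\ref{subsec:proofA} we combine the two.

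For $\xi\in\g$, let $\xi_Z$ be the vector field generating $z\mapsto\exp(t\xi)z$, and put $\mu_\xi=\langle\mu,\xi\rangle$. Our convention is $\iota_{\xi_Z}\omega=-d\mu_\xi$. We fix an $\Ad$-invariant inner product on $\g$ and give $\g^*$ the dual one. We identify $\C^N$ isometrically with $T^*\R^N$, with coordinates $(q,p)$ and symplectic form $d(p\cdot dq)$.

\subsection{Shears}\label{subsec:shear}

Given a smooth map $\Gamma\colon\R^N\to G$, put
\[
B_q=\Gamma(q)^{-1}d_q\Gamma\colon\R^N\to\g,
\]
and let $B_q^*\colon\g^*\to\R^N$ be its transpose. The next lemma is a multiparameter form of the usual suspension of a Hamiltonian isotopy.

\begin{lemma}\label{lem:shear}
The map
\[
\Psi_\Gamma(z,q,p)=\bigl(\Gamma(q)z,\;q,\;p-B_q^*\mu(z)\bigr)
\]
is a symplectomorphism of $Z\times T^*\R^N$.
\end{lemma}

\begin{proof}
The map is clearly a diffeomorphism. Let $\alpha\colon G\times Z\to Z$ be the action map, and let $\vartheta=g^{-1}dg$ be the Maurer--Cartan form. We claim that
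\begin{equation}\label{eq:action}
\alpha^*\omega=\omega+d\langle\mu,\vartheta\rangle .
\end{equation}
Since $d\alpha(g\xi,v)=g_*(\xi_Z+v)$, the value of $\alpha^*\omega$ on the vectors $(g\xi,v)$ and $(g\eta,w)$ is
\[
\omega(v,w)+d\mu_\eta(v)-d\mu_\xi(w)+\omega(\xi_Z,\eta_Z).
\]
Equivariance of $\mu$ gives $\omega(\xi_Z,\eta_Z)=d\mu_\eta(\xi_Z)=-\langle\mu,[\xi,\eta]\rangle$. As $d\vartheta(g\xi,g\eta)=-[\xi,\eta]$, this proves \eqref{eq:action}.

Pull \eqref{eq:action} back along $\Gamma$. The first component of $\Psi_\Gamma$ then pulls $\omega$ back to $\omega+d(B_q^*\mu\cdot dq)$. The other two components pull $d(p\cdot dq)$ back to $d(p\cdot dq)-d(B_q^*\mu\cdot dq)$. The two extra terms cancel.
\end{proof}

\subsection{Uniform submersions from large balls}\label{subsec:sub}

The following maps are discrete versions of the endpoint map on the space of paths in $G$.

\begin{lemma}\label{lem:sub}
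For every $D>0$ there are an integer $N$ and a smooth map $\Gamma\colon\R^N\to G$ such that
\[
|B_q^*\nu|\ge\tfrac12|\nu|\qquad\text{for all }\nu\in\g^*\text{ and all }|q|\le D.
\]
One can take $N\le C(1+D^2)$, where $C$ depends only on $G$ and the inner product.
\end{lemma}

\begin{proof}
For $X\in\g$, let $L(X)\colon\g\to\g$ be the left-trivialized derivative of $\exp$ at $X$. Since $L(0)$ is the identity, there is $\varepsilon>0$ such that $\|L(X)-\mathrm{id}\|\le\frac12$ whenever $|X|\le\varepsilon$.

Put $k=\lceil D^2/\varepsilon^2\rceil$, and identify $\R^N$ isometrically with $\g^k$, where $N=k\dim G$. For $q=(q_1,\dots,q_k)$ define
\[
g_j=\exp(q_j/\sqrt k),\qquad \Gamma(q)=g_1g_2\cdots g_k.
\]
Writing $h_j=(g_{j+1}\cdots g_k)^{-1}$, the product rule gives
\[
B_q(v_1,\dots,v_k)=\frac1{\sqrt k}\sum_{j=1}^k\Ad_{h_j}L(q_j/\sqrt k)\,v_j .
\]
If $|q|\le D$, then $|q_j/\sqrt k|\le\varepsilon$ for each $j$. Each $\Ad_{h_j}$ is an isometry, so
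\[
|B_q^*\nu|^2=\frac1k\sum_{j=1}^k\bigl|L(q_j/\sqrt k)^*(\Ad_{h_j})^*\nu\bigr|^2\ge\frac14|\nu|^2.\qedhere
\]
\end{proof}

\begin{rmk}
The invariant inner product is what makes this estimate independent of $D$. Some hypothesis of this kind is necessary. Finitely many compactly supported Hamiltonians suffice to separate the points of any compact set. An analogue of Theorem~\ref{thm:A} for arbitrary collections of Hamiltonians would thus apply to every immersion, and would contradict nonsqueezing.
\end{rmk}

\subsection{Separating the double points}\label{subsec:proofA}

\begin{lemma}\label{lem:delta}
Let $f\colon K\to M$ be fiberwise embedded. There are $\delta>0$ and an invariant open neighborhood $U$ of $K$ in the domain of $f$ with the following property. If $z,z'\in U$ are distinct and $f(z)=f(z')$, then $|\mu(z)-\mu(z')|\ge\delta$.
\end{lemma}

\begin{proof}
Since $G$ is compact, $K$ has arbitrarily small invariant neighborhoods. Suppose that the lemma fails. Then there are pairs $z_i\ne z_i'$ with $f(z_i)=f(z_i')$ and $\mu(z_i)-\mu(z_i')\to0$, which converge to a pair $z,z'\in K$. In the limit we have $f(z)=f(z')$ and $\mu(z)=\mu(z')$, so $z=z'$. This contradicts the injectivity of $f$ near $z$.
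\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $U$ and $\delta$ from Lemma~\ref{lem:delta}. For any $\Gamma\colon\R^N\to G$, Lemma~\ref{lem:shear} shows that
\[
\Phi\colon U\times T^*\R^N\to M\times T^*\R^N,\qquad
\Phi(z,q,p)=\bigl(f(\Gamma(q)z),\;q,\;p-B_q^*\mu(z)\bigr)
\]
is a symplectic immersion. It is an embedding on any open set on which it is injective.

Suppose that $\Phi(z,q,p)=\Phi(z',q',p')$ for two distinct points. Then $q=q'$. We also have $z\ne z'$, since otherwise $p=p'$ as well. Thus $\Gamma(q)z$ and $\Gamma(q)z'$ are distinct points of $U$ with the same image under $f$. The coadjoint action is isometric, so Lemma~\ref{lem:delta} gives
\begin{equation}\label{eq:double}
|\mu(z)-\mu(z')|\ge\delta,\qquad\text{while}\qquad p-p'=B_q^*\bigl(\mu(z)-\mu(z')\bigr).
\end{equation}

To prove (a), choose $D>4R/(\pi\delta)$ and take $\Gamma$ from Lemma~\ref{lem:sub}. If $|q|<D$, then \eqref{eq:double} forces $|p-p'|\ge\delta/2$. Hence $\Phi$ is injective on $U\times W$, where
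\[
W=\{|q|<D,\ |p|<\delta/4\}.
\]
The ball $B^{2N}(R)$ has Euclidean radius $\rho=\sqrt{R/\pi}$, and $\rho^2<D\delta/4$. So there is $s>0$ with $s\rho<D$ and $\rho/s<\delta/4$. The symplectic map $(q,p)\mapsto(sq,p/s)$ sends $B^{2N}(R)$ into $W$, which proves (a).

To prove (b), identify $\R^N$ isometrically with $\g$ and take $\Gamma=\exp$. Then $B_q$ is the identity for every $q$, and \eqref{eq:double} forces $|p-p'|\ge\delta$. Hence $\Phi$ is injective on $U\times(\R\times I)^N$, where $I$ is the open interval of length $\delta/\sqrt N$ centered at $0$. The strip $\R\times I$ has infinite area, so it is symplectomorphic to $\C$.
\end{proof}

\section{Obstructions}\label{sec:obs}

We recall the input from \cite{MS1} in \S\ref{subsec:recall}. In \S\ref{subsec:proofB} we deduce Theorem~\ref{thm:B}, Example~\ref{ex:HK} and Corollary~\ref{cor:C}.

\subsection{Stable obstructions from ellipsoidal superpotentials}\label{subsec:recall}

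Let $M^{2n}$ be closed and monotone, let $A\in H_2(M)$, and put $\ell=c_1(A)-1$. We call $(A,\veca)$ \textbf{admissible} if the following conditions hold.
\begin{enumerate}
\item The entries of $\veca$ are rationally independent.
\item For all $k\ge2$ and $i_1,\dots,i_k\ge1$ with $j:=i_1+\dots+i_k+k-1\le\ell$, we have
\[
\MM^\veca_{i_1}+\dots+\MM^\veca_{i_k}\le\MM^\veca_j,
\]
and the inequality is strict when $j=\ell$.
\item There is no $\kappa\ge2$ such that $A$ is divisible by $\kappa$ and the Reeb orbit of action $\MM^\veca_\ell$ in $\partial E(\veca)$ is a $\kappa$-fold cover.
\end{enumerate}
For such a pair, $\T^\veca_{M,A}\in\Z$ is the signed count of pseudoholomorphic planes of class $A$ in the completed complement of a small copy of $E(\veca)$, negatively asymptotic to this orbit.

\begin{thm}[{\cite[Thm.~A and Cor.~2.7.2]{MS1}}]\label{thm:MS}
Suppose that $(A,\veca)$ is admissible and $\T^\veca_{M,A}\ne0$. Let $Q^{2k}$ be a closed symplectic manifold such that $M\times Q$ is semipositive, and let $b_1,\dots,b_k>\MM^\veca_\ell$. If $E(c\veca,c\vecb)\hooks M\times Q$, then $c\le([\omega_M]\cdot A)/\MM^\veca_\ell$.
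\end{thm}

Since $M$ is monotone, $Q$ may be a torus of any dimension. The lower bound on the $b_i$ does not depend on $k$.

\subsection{Proofs of the obstructions}\label{subsec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $K$ has a fiberwise embedded immersion into $M\times\C^m$. Put $R=2c\,\MM^\veca_\ell$. Theorem~\ref{thm:A}(a) provides an integer $N$ and an embedding
\[
K\times B^{2N}(R)\hooks M\times\C^{m+N}.
\]
Choose $b_1',\dots,b_N'$ in the interval $(\MM^\veca_\ell,2\MM^\veca_\ell)$. The source then contains $E(c\veca,c\vecb,c\vecb')$. The image of this ellipsoid is compact, so it embeds into $M\times Q$ for a sufficiently large flat torus $Q$ of dimension $2(m+N)$. Theorem~\ref{thm:MS} gives $c\le([\omega_M]\cdot A)/\MM^\veca_\ell$, contrary to the hypothesis.
\end{proof}

To obtain Example~\ref{ex:HK}, let $A$ be $d$ times the class of a line. Take $\veca=(1,3d-1+\varepsilon)$ with $\varepsilon>0$ small and irrational. This pair is admissible by \cite[\S1.2]{MS1}, and $\MM^\veca_{3d-1}=3d-1$. The count $\T^\veca_{\CP^2,A}$ is positive by \cite[Thms.~D and E]{MS1} with $(p,q)=(3d-1,1)$, applied to a smooth point of a nodal rational curve of degree $d$. Now use Theorem~\ref{thm:B} with $c=1$ and $G=U(1)\times U(m+1)$, together with Example~\ref{ex:fibers}.

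\begin{proof}[Proof of Corollary~\ref{cor:C}]
If there are no such $z$ and $\theta$, then $f$ is fiberwise embedded for $G=U(n)$. Theorem~\ref{thm:A}(a) with $R=r$ gives
\[
B^{2n+2N}(r)\subset B^{2n}(r)\times B^{2N}(r)\hooks Z^{2n}(1)\times\C^N=Z^{2n+2N}(1).
\]
Since $r>1$, this contradicts Gromov's nonsqueezing theorem.
\end{proof}

\section{Winding around a monotone polygon}\label{sec:wind}

This section constructs the immersions needed for Theorem~\ref{thm:D}. We prove a lifting lemma for circle actions in \S\ref{subsec:lift}, carry out the construction in \S\ref{subsec:wind}, and finish the proof in \S\ref{subsec:proofD}. On $\C^2$ we write $x=\pi|z_1|^2$ and $y=\pi|z_2|^2$.

\subsection{Lifting from reduced spaces}\label{subsec:lift}

Let $D(h)$ be the closed disk of area $h$, with area form $\omega_D$, and let $I$ be an interval. Give $D(h)\times S^1\times I$ the symplectic form $\omega_0=\omega_D+d\lambda\wedge dt$, where $t\in S^1=\R/\Z$ and $\lambda\in I$.

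\begin{lemma}\label{lem:lift}
Let $Y^4$ carry a free Hamiltonian circle action, with reduced surfaces $Y_\lambda$. Let $\psi_\lambda\colon D(h)\to Y_\lambda$, for $\lambda\in I$, be a smooth family of area-preserving embeddings. Then this family lifts to an equivariant symplectic embedding $F\colon D(h)\times S^1\times I\to Y$. Any two such lifts differ by a rotation whose angle depends only on $\lambda$.
\end{lemma}

\begin{proof}
Circle bundles over $D(h)\times I$ are trivial, so there is a smooth equivariant lift $F_0$. The form $F_0^*\omega-\omega_0$ is closed and invariant. It is annihilated by $\partial_t$, and it vanishes on each level of $\lambda$. It therefore equals $d\lambda\wedge\beta_\lambda$, where each $\beta_\lambda$ is a closed one-form on $D(h)$.

Write $\beta_\lambda=dg_\lambda$, with $g_\lambda$ depending smoothly on $\lambda$. Precomposing $F_0$ with $t\mapsto t-g_\lambda$ removes the error term. The same computation shows that the angle between two symplectic lifts is constant on each disk.
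\end{proof}

\subsection{The construction}\label{subsec:wind}

The step which carries us past a vertex of the polygon is Symington's nodal trade and nodal slide \cite{Sym}, expressed in terms of reduced spaces. The whole construction is a four-dimensional counterpart of Hind's folding \cite{Hind}.

\begin{prop}\label{prop:wind}
Let $M$ be a monotone toric surface with $[\omega_M]=c_1(M)$, and let $h<1$. Then the domain $\{\min(x,y)\le h\}\subset\C^2$ has a symplectic immersion into $M$ which is injective on each $T^2$-orbit.
\end{prop}

\begin{proof}
\emph{Step 1: unrolling the polygon.}
Write the moment polygon as $P=\{\ell_i\ge0\text{ for all }i\}$, where the $\ell_i$ are affine functions with primitive integral linear parts. We index them periodically by $i\in\Z$ in cyclic order. Each consecutive pair $(\ell_i,\ell_{i+1})$ is a system of integral affine coordinates. By the normalization of $\omega_M$, there is a point $o$ with $\ell_i(o)=1$ for all $i$.

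Consider the triangle with apex $o$ whose base is the edge $\{\ell_i=0\}$. Let $T_i$ be the trapezoid cut from it by the inequality $\ell_i\le h$. The function $\lambda_i=\ell_{i+1}-\ell_i$ is nonnegative on $T_i$ and nonpositive on $T_{i+1}$. On these two trapezoids it vanishes exactly along their common side.

Choose coordinates with $\ell_0=x$ and $\ell_{-1}=y$. For $i\ge0$, define integral affine isomorphisms $A_i$ of the plane by
\[
A_0=\mathrm{id},\qquad \ell_{i+1}\circ A_{i+1}=x,\qquad \lambda_i\circ A_{i+1}=\lambda_i\circ A_i .
\]
This is possible because $(\ell_i,\lambda_i)$ and $(\ell_{i+1},\lambda_i)$ are both integral affine coordinates.

The trapezoids $S_i=A_i^{-1}(T_i)$ lie in the strip $0\le x\le h$. Consecutive ones share a side and lie on opposite sides of it. The lengths of their vertical sides are bounded below, because $h<1$. Hence the $S_i$ with $i\ge0$ tile $\{0\le x\le h,\ y\ge x\}$.

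Away from the two slanted sides of $S_i$, the map $A_i$ lifts to a symplectic embedding $f_i$ of the part of $\C^2$ over $S_i$ into the part of $M$ over $T_i$. Indeed, in action-angle coordinates both are the same subset of $\C\times\C^*$. We take $f_0$ to be the standard toric chart at the vertex $\ell_0=\ell_{-1}=0$. This chart is also defined across the diagonal $x=y$.

\emph{Step 2: passing a vertex.}
Fix $i\ge0$, and fix $h'$ with $h<h'<1$. We join $f_i$ to $f_{i+1}$ across the common side of $S_i$ and $S_{i+1}$. Let $\eta>0$ be small.

In the source, put $\lambda=\lambda_i\circ A_i$. Since $(x,\lambda)$ are integral affine coordinates, $\lambda$ generates a free circle action on $\C\times\C^*$. The set
\[
V_i=\{x\le h,\ |\lambda|\le\eta\}
\]
is equivariantly symplectomorphic to $D(h)\times S^1\times[-\eta,\eta]$.

In the target, use the toric chart $(w_1,w_2)$ at the vertex $\ell_i=\ell_{i+1}=0$, so that $\ell_i=\pi|w_1|^2$ and $\ell_{i+1}=\pi|w_2|^2$. For small $\eta$ this chart contains
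\[
Y=\{|\lambda_i|\le\eta,\ \min(\ell_i,\ell_{i+1})<h'\}\setminus\{0\}.
\]
The function $\lambda_i$ generates the action $(e^{-2\pi\sqrt{-1}\,t}w_1,e^{2\pi\sqrt{-1}\,t}w_2)$, which is free on $Y$. Its reduced surface $Y_\lambda$ is an open disk of area $h'$ when $\lambda\neq0$. It is a punctured open disk of area $h'$ when $\lambda=0$.

Since $h<h'$, there is an area-preserving embedding $\psi_0\colon D(h)\to Y_0$. By Moser's argument it extends to a smooth family $\psi_\lambda$ for $\lambda$ near $0$. For $\lambda$ near $\eta$, let $\psi_\lambda$ be the embedding induced by $f_i$. For $\lambda$ near $-\eta$, let it be the embedding induced by $f_{i+1}$. The space of area-preserving embeddings of a closed disk into an open disk of larger area is connected. We can therefore complete these choices to a smooth family on $[-\eta,\eta]$.

Lemma~\ref{lem:lift} lifts this family to a symplectic embedding $F_i\colon V_i\to M$. Near $\lambda=\eta$ it differs from $f_i$ by a rotation depending only on $\lambda$. The same holds for $f_{i+1}$ near $\lambda=-\eta$. After composing $F_i$ with a suitable rotation of this kind, it agrees with both.

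\emph{Step 3: assembling the map.}
The trapezoids $T_i$ are periodic in $i$. So for one sufficiently small $\eta$ the sets $V_i$ are pairwise disjoint and avoid the diagonal. Use $F_i$ on $V_i$, and use $f_i$ on the remaining part over $S_i$. This defines a symplectic immersion on $\{x\le h,\ y\ge x\}$ which is the standard chart near $x=y$.

Repeat the construction with $x$ and $y$ exchanged, going around $P$ in the opposite direction. The two immersions agree near $x=y$, so together they cover $\{\min(x,y)\le h\}$. Each piece is a union of $T^2$-orbits, and the map is injective on each piece.
\end{proof}

\subsection{The four-dimensional threshold}\label{subsec:proofD}

We use the following result of McDuff and Siegel.

\begin{thm}[{\cite[Thm.~E(a)]{MS2}}]\label{thm:MS2}
Let $M$ be a monotone toric surface with $[\omega_M]=c_1(M)$, and let $N\ge1$. Then $c_{M\times\C^N}(a)=c_M(a)$ for $1\le a\le a_M$, and $c_{M\times\C^N}(a)=a/(a+1)$ for $a\ge a_M$.
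\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Theorem~\ref{thm:A}(b) with $G=T^2$ gives $c_M^{\mathrm{imm}}\ge c_{M\times\C^2}$. By Theorem~\ref{thm:MS2}, this is the required lower bound.

Every embedding is fiberwise embedded, so $c_M^{\mathrm{imm}}\le c_M$. It remains to prove that $c_M^{\mathrm{imm}}(a)\le a/(a+1)$. Let $t>a/(a+1)$. On $E(\frac1t,\frac at)$ we have $tx+ty/a\le1$, and therefore
\[
\min(x,y)\le\frac{a}{(a+1)t}<1 .
\]
Thus the ellipsoid lies in the interior of $\{\min(x,y)\le h\}$ for some $h<1$. Proposition~\ref{prop:wind} now supplies a fiberwise embedded immersion.
\end{proof}

\end{document}
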